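\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open problem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\bE{\mathbf{E}}
\def\cF{\mathcal{F}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{The critical divisible sandpile beyond finite variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine, Murugan, Peres and Ugurcan proved that the divisible sandpile with nonconstant i.i.d.\ masses of mean $1$ and finite variance explodes on every infinite vertex-transitive graph. We remove the variance assumption. More generally, with no integrability assumption at all, an i.i.d.\ sandpile explodes on every infinite vertex-transitive graph if and only if the partial sums of its excess masses are unbounded above.
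On general graphs of bounded degree, mean $1$ is not enough: we construct a graph of maximum degree $4$, and nonconstant i.i.d.\ masses with mean $1$ and all moments of order less than $2$, for which the sandpile almost surely stabilizes. For bounded degree graphs we show that the condition $\EE[(\xi^+)^2\exp(-(\log^*\xi^+)^\gamma)]<\infty$ on the excess mass $\xi$ forces explosion at critical density if and only if $\gamma\le1$.
\end{abstract}

\maketitle

\section{Introduction}

A divisible sandpile on an infinite graph either \emph{stabilizes} or \emph{explodes}. When the initial masses are random and their mean equals the capacity of a vertex, the outcome is decided by their fluctuations. This paper asks what must be assumed about those fluctuations to guarantee explosion. On a vertex-transitive graph it is enough that they are present. On a general graph of bounded degree, the right moment assumption is only very slightly weaker than a second moment for the upper tail.

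Graphs are connected, undirected and locally finite, and they are infinite unless we say otherwise. Let $G$ be a graph with vertex set $V$, and fix $o\in V$. A \emph{configuration} is a function $s:V\to\R$, whose values we call masses. In each time step, every vertex with mass greater than $1$ \emph{topples}: it retains one unit and divides the rest evenly among its neighbors. The \emph{odometer} $u(x)\in[0,\infty]$ is the total mass ever sent from $x$ along any one edge. Either $u$ is finite everywhere, and $s$ stabilizes, or $u\equiv\infty$, and $s$ explodes.

We write $\xi=s-1$ for the \emph{excess mass}. When the masses are i.i.d., the letters $s$ and $\xi$ also denote generic copies of $s(o)$ and $\xi(o)$, and
\[ S_n=\xi_1+\dots+\xi_n \]
is a sum of $n$ independent copies of $\xi$.

Levine, Murugan, Peres and Ugurcan \cite{LMPU} showed that an i.i.d.\ sandpile on a vertex-transitive graph stabilizes if $\EE s<1$ and explodes if $\EE s>1$. Their main theorem is that it explodes if $\EE s=1$ and $0<\Var s<\infty$. Our first result identifies all laws for which this conclusion holds.

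\begin{theorem}\label{t.main}
For i.i.d.\ masses with an arbitrary law on $\R$, the following are equivalent.
\begin{enumerate}[{\em (a)}]
\item $\sup_n S_n=\infty$ almost surely.
\item On every infinite vertex-transitive graph, $s$ almost surely explodes.
\item On $\Z$, $s$ almost surely explodes.
\end{enumerate}
In particular, nonconstant i.i.d.\ masses with $\EE s=1$ almost surely explode on every infinite vertex-transitive graph.
\end{theorem}

The last sentence follows because a nondegenerate random walk with mean zero oscillates \cite[Section XII.2]{Fel}. The equivalence also covers laws with $\EE\xi^+=\EE\xi^-=\infty$, for which there is no density.

At critical density, independence can be replaced by the assumption that any one mass can be lowered to at most $1$.

\begin{theorem}\label{t.dependent}
Let $\Gamma$ be a group of automorphisms acting transitively on an infinite graph. Let $s$ have a $\Gamma$-invariant ergodic law with $\EE s(o)=1$ and $\PP(s(o)=1)<1$. If
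\begin{equation}\label{e.tolerant}
\PP\big(s(o)\le 1 \,\big|\, (s(x))_{x\ne o}\big)>0\quad\text{almost surely},
\end{equation}
then $s$ almost surely explodes.
\end{theorem}

Assumption \eqref{e.tolerant} cannot simply be dropped. If $f$ is a bounded nonnegative i.i.d.\ field and $\Delta$ is the graph Laplacian, then $1-\Delta f$ has mean $1$ and stabilizes.

\subsection{Graphs of bounded degree}

Bou-Rabee, Peres and Sava-Huss \cite[Theorem 1.2]{BPS} proved that nonconstant i.i.d.\ masses explode on every graph of bounded degree in three cases: when $\EE\xi\in(0,\infty]$, when $\EE\xi=0$ and $\Var\xi<\infty$, and when $\EE\xi=0$ and $\xi$ is symmetric. The following criterion contains all three.

\begin{theorem}\label{t.criterion}
If the masses are i.i.d.\ and nonconstant, and
\[ \liminf_{n\to\infty}\PP(S_n\ge0)>0, \]
then $s$ almost surely explodes on every infinite graph of bounded degree.
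\end{theorem}

For example, this applies to every centered $\xi$ in the domain of attraction of a stable law of index $\alpha\in(1,2]$, whatever its skewness.

In view of Theorem~\ref{t.main}, one would expect nonconstant masses of mean $1$ to explode on every graph of bounded degree. This is false. To describe where it fails, set $T_0=1$ and $T_{j+1}=e^{T_j}$, and let
\[ \log^*t=\min\{j\ge0: t\le T_j\}. \]
For $\gamma>0$ consider the moment condition
\begin{equation}\label{e.moment}
\EE\Big[(\xi^+)^2\exp\big(-(\log^*\xi^+)^\gamma\big)\Big]<\infty .
\end{equation}

\begin{theorem}\label{t.sharp}
\leavevmode
\begin{enumerate}[{\em (a)}]
\item If the masses are i.i.d.\ and nonconstant, $\EE s=1$, and \eqref{e.moment} holds with $\gamma=1$, then $s$ almost surely explodes on every infinite graph of bounded degree.
\item There are an infinite graph of maximum degree $4$ and nonconstant i.i.d.\ masses $s\ge0$, with $\EE s=1$ and satisfying \eqref{e.moment} for every $\gamma>1$, such that $s$ almost surely stabilizes.
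\end{enumerate}
\end{theorem}

Part (a) requires only integrability of the lower tail. The function $\exp((\log^*t)^2)$ grows more slowly than every iterate of the logarithm. So by part (b), the finite variance assumption in \cite{BPS} cannot be replaced by $\EE|s|^p<\infty$ for all $p<2$, or even by integrability of $s^2$ divided by an iterated logarithm of $s$.

\subsection{Proof ideas}

There are three mechanisms for explosion and one for stabilization.

\begin{itemize}
\item On a transitive graph, a critical sandpile that stabilizes must end with mass exactly $1$ everywhere. The same is then true after finitely many masses are lowered to at most $1$. Comparing the two odometers shows that $u$ dominates the Green potential of $\xi^+$, which is infinite with positive probability (Section~\ref{s.critical}).

\item If $\EE\xi^+=\infty$, then a single large mass can overwhelm the negative masses between it and $o$. We count the places where such a mass may sit by using the sandpile started from a point (Section~\ref{s.main}).

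\item On a general graph we extract a field of random signs from the masses, and use the signs alone to choose a finite set in which to topple. What remains is a weighted sum of copies of $\xi$. We control it by a change of measure and Feige's inequality (Section~\ref{s.bounded}).

\item A centered law can have $S_n<0$ with high probability along a sparse sequence of sizes $n$. In a chain of expanders of those sizes, each expander has room for its own mass and for all that leaks out of the next one (Section~\ref{s.example}).
\end{itemize}

\subsection{Related work}

The model is due to Levine and Peres \cite{LP}. The study of its stabilizability in \cite{LMPU} builds on work of Fey, Meester and Redig \cite{FMR} on the abelian sandpile. For \emph{recurrent} transitive graphs, critical explosion without a variance assumption is \cite[Lemma 4.4]{LMPU}. It is proved there by resampling one mass, and our proof of Theorem~\ref{t.dependent} iterates that idea.

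On transient graphs, the earlier critical results with infinite variance that we know of assume symmetry. Cipriani, Hazra and Ruszel \cite{CHR} treated symmetric laws in the normal domain of attraction of a stable law, under conditions on Green's function. They also settled the cases $\EE s=\pm\infty$ on transitive graphs. General centered symmetric laws were treated in \cite{BPS}. The abstract of \cite{BPS} does not repeat the variance or symmetry hypothesis of its Theorem 1.2, and our example does not conflict with that theorem.

Several of our tools come from \cite{BPS}: the description of the odometer by killed Green's functions, the zero--one law on general graphs, and the use of rare regions of low mass together with the Efron--Stein inequality. Lemma~\ref{l.gain} is a quantitative form of this last idea that is uniform in the graph. Much sharper growth rates on $\Z^d$, using a related argument, were obtained by Bou-Rabee and Panagiotis \cite{BP}. Extracting a Bernoulli component from a random variable is a classical device; see \cite{AGKW}. The entropy bound for a conditioned marginal in Lemma~\ref{l.weighted} goes back to Csisz\'ar \cite{Csi}.

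\section{Odometers and Green's functions}\label{s.prelim}

Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$, and let
\[ \cF_s=\{f:V\to[0,\infty)\;:\; s+\Delta f\le1\}. \]
We use two results of \cite{LMPU}.

\smallskip
\noindent\emph{Least action principle} \cite[Proposition 2.5, Corollary 2.8]{LMPU}. The configuration $s$ stabilizes if and only if $\cF_s\neq\emptyset$. In that case $u$ is the pointwise smallest element of $\cF_s$, and the final configuration is $s_\infty=s+\Delta u$.

\smallskip
\noindent\emph{Conservation of density} \cite[Proposition 3.1]{LMPU}. If the law of $s$ is invariant under a transitive group of automorphisms, $\EE|s(o)|<\infty$, and $s$ stabilizes almost surely, then $\EE s_\infty(o)=\EE s(o)$.

\smallskip
Let $(X_j)$ be simple random walk on $G$, independent of the masses, and write $\bE_x$ for expectation over the walk started at $x$. For finite $A\subset V$, let $\tau_A=\min\{j\ge0:X_j\notin A\}$ and
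\[ g_A(x,y)=\frac1{\deg(y)}\,\bE_x\sum_{j<\tau_A}\one\{X_j=y\},\qquad g_A\eta(x)=\sum_{y}g_A(x,y)\eta(y). \]
The kernel $g_A$ is symmetric, is nondecreasing in $A$, and vanishes off $A\times A$. Moreover $-\Delta g_A\eta=\eta$ on $A$, and every $f:V\to\R$ satisfies
\begin{equation}\label{e.dynkin}
f(x)=\bE_xf(X_{\tau_A})+g_A(-\Delta f)(x).
\end{equation}

The next two lemmas are essentially contained in \cite{BPS}. We include short proofs.

\begin{lemma}\label{l.finitevolume}
For finite $A\subset V$ and $\eta:V\to\R$, the function
\[ U_A^\eta(x)=\max_{B\subset A}g_B\eta(x) \]
is nonnegative and satisfies $-\Delta U_A^\eta\ge\eta$ on $A$.
\end{lemma}

\begin{proof}
Consider the functions $f\ge0$ with $-\Delta f\ge\eta$ on $A$. This class contains $g_A|\eta|$, and it contains its own pointwise infimum $v$, which therefore vanishes off $A$. By \eqref{e.dynkin}, $v\ge g_B\eta$ for all $B\subset A$. At any $x$ with $v(x)>0$ we have $-\Delta v(x)=\eta(x)$, since otherwise $v(x)$ could be decreased. So \eqref{e.dynkin} gives $v=g_B\eta$ for $B=\{v>0\}$. Hence $v=U_A^\eta$.
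\end{proof}

\begin{lemma}\label{l.zeroone}
For i.i.d.\ masses on any graph, the probability of stabilizing is $0$ or $1$. It is $0$ if there is $c>0$ such that
\begin{equation}\label{e.test}
\PP\Big(\sup_{A\text{ finite}}g_A\xi(o)\ge t\Big)\ge c\quad\text{for arbitrarily large }t.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\sim y$. On a finite connected induced subgraph containing $x$ and $y$, solve $\Delta f=\delta_x-\delta_y$ with $f(x)=0$. By the maximum principle $0\le f\le f(y)$, and then $f(y)\le\Delta f(x)=1$. A subsequential limit along an exhaustion is a bounded solution on $G$. Summing along paths, we see that every finitely supported function with sum zero is the Laplacian of a bounded function.

Permuting finitely many masses therefore changes $s$ to $s+\Delta f$ with $f$ bounded. If $v\in\cF_s$, then $v-f+\sup f\in\cF_{s+\Delta f}$. Thus stabilization is an exchangeable event, and the Hewitt--Savage law applies.

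If $s$ stabilizes, then $u\ge0$ and $-\Delta u\ge\xi$, so $u(o)\ge g_A\xi(o)$ for all $A$ by \eqref{e.dynkin}. Under \eqref{e.test} the supremum is infinite with probability at least $c$.
\end{proof}

We will also need a standard second moment bound.

\begin{lemma}\label{l.second}
Let $E_1,\dots,E_N$ be independent events with $\sum_i\PP(E_i)\ge1$. For each $i$, let $E_i'$ be an event independent of $E_i$ with $\PP(E_i')\ge c$. Then $\PP(\bigcup_i(E_i\cap E_i'))\ge c^2/2$.
\end{lemma}

\begin{proof}
Let $R=\sum_i\PP(E_i)$ and $Z=\sum_i\one_{E_i\cap E_i'}$. Then $\EE Z\ge cR$ and $\EE Z^2\le R+R^2\le2R^2$. Now use $\PP(Z>0)\ge(\EE Z)^2/\EE Z^2$.
\end{proof}

\section{Critical density on transitive graphs}\label{s.critical}

\begin{proof}[Proof of Theorem~\ref{t.dependent}]
Suppose that $s$ stabilizes with positive probability, and hence almost surely by ergodicity. Conservation of density gives $\EE s_\infty(x)=1$ for each $x$. Since $s_\infty\le1$, the set
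\[ \Omega_0=\{s\in\R^V: s\text{ stabilizes and }s_\infty\equiv1\} \]
has probability $1$.

Let $\kappa_x(s,\cdot)$ be a regular conditional law of $s(x)$ given the other masses. Write $s^{x,t}$ for $s$ with its value at $x$ replaced by $t$. Define
\[ \Omega_{k+1}=\Big\{s\in\Omega_k:\ \kappa_x\big(s,\{t\le1:s^{x,t}\in\Omega_k\}\big)>0\text{ for all }x\in V\Big\}. \]
If $\PP(\Omega_k)=1$, then $\kappa_x(s,\{t:s^{x,t}\in\Omega_k\})=1$ almost surely, so $\PP(\Omega_{k+1})=1$ by \eqref{e.tolerant} and invariance. Thus $\bigcap_k\Omega_k$ has probability $1$.

Fix $s$ in this intersection and a finite set $A$. By changing the masses in $A\cap\{s>1\}$ one at a time to values at most $1$, we obtain $s'\in\Omega_0$ with
\[ s'\le s\ \text{ on }V,\qquad s-s'\ge\xi^+\ \text{ on }A. \]
Let $u$ and $u'$ be the odometers of $s$ and $s'$. Since $s'\le s$, we have $u\in\cF_{s'}$, and so $u-u'\ge0$. Both final configurations are identically $1$, so $-\Delta(u-u')=s-s'$. By \eqref{e.dynkin},
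\[ u(o)\ge(u-u')(o)\ge g_A(s-s')(o)\ge g_A\xi^+(o). \]
Let $r$ be the degree of $G$. Letting $A\uparrow V$, we conclude that almost surely
\begin{equation}\label{e.positivepart}
\bE_o\sum_{j\ge0}\xi^+(X_j)\le r\,u(o)<\infty.
\end{equation}

Choose $\delta>0$ with $p=\PP(\xi(o)>\delta)>0$. Under the joint law of the masses and the walk, each event $\{\xi(X_j)>\delta\}$ has probability $p$. So infinitely many of them occur with probability at least $p$. This contradicts \eqref{e.positivepart}.
\end{proof}

\section{Proof of Theorem~\ref{t.main}}\label{s.main}

The implication (b)$\Rightarrow$(c) is trivial. We prove (c)$\Rightarrow$(a), and then split (a)$\Rightarrow$(b) into two cases.

\subsection{Stabilization on the line}

Suppose that (a) fails. Then either $\xi=0$ almost surely, and $s$ is already stable, or $S_n\to-\infty$ almost surely \cite[Section XII.2]{Fel}. In the second case let $f:\Z\to\R$ solve $\Delta f=-\xi$ with $f(0)=f(1)=0$. For $n\ge1$,
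\[ f(n+1)-f(n)=-\sum_{k=1}^n\xi(k),\qquad f(-n)-f(-n+1)=-\sum_{k=0}^{n-1}\xi(-k). \]
Both expressions tend to $+\infty$ almost surely. So $f$ is bounded below, $f-\min f\in\cF_s$, and (c) fails.

\subsection{Integrable upper tail}

Assume (a) and $\EE\xi^+<\infty$. By the strong law, $\xi$ is integrable and $\EE\xi\ge0$. If $\EE\xi>0$, then (b) follows from conservation of density and Lemma~\ref{l.zeroone}. If $\EE\xi=0$, then $\xi$ is nonconstant by (a), and $\PP(s\le1)>0$. An i.i.d.\ field on an infinite transitive graph is ergodic, so Theorem~\ref{t.dependent} gives (b).

\subsection{Nonintegrable upper tail}

Assume (a) and $\EE\xi^+=\infty$, and let $G$ be transitive of degree $r$. Call a vertex $y$ \emph{$n$-good} if there is a set $A$ containing $o$ and $y$ such that
\begin{equation}\label{e.good}
|A|\le n\qquad\text{and}\qquad \sum_z g_A(o,z)\le n\,g_A(o,y).
\end{equation}

\begin{lemma}\label{l.good}
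For each integer $n\ge2$, at least $n/(r+1)$ vertices are $n$-good.
\end{lemma}

\begin{proof}
Let $w_y$ be the odometer of the configuration $n\delta_y$, and let $A_y=\{w_y>0\}$. During toppling the masses are nonnegative and sum to $n$, and a vertex that has toppled keeps mass at least $1$. So $A_y$ is a connected set containing $y$ with $|A_y|\le n$. In particular $w_y$ is not identically infinite, so it is finite. The final configuration $\rho_y=n\delta_y+\Delta w_y$ is at most $1$ everywhere and equals $1$ on $A_y$. By \eqref{e.dynkin},
\[ w_y(o)=n\,g_{A_y}(o,y)-\sum_zg_{A_y}(o,z). \]
Hence $y$ is $n$-good whenever $o\in A_y$.

The quantities $W(x)=\sum_yw_y(x)$ and $N(x)=\#\{y:x\in A_y\}$ involve only those $y$ within distance $n$ of $x$. By transitivity they do not depend on $x$. Thus $\sum_y\rho_y(o)=n+\Delta W(o)=n$, and so $\rho_y(o)>0$ for at least $n$ vertices $y$. For each such $y$, the set $A_y$ contains $o$ or a neighbor of $o$. Therefore $(r+1)N(o)\ge n$.
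\end{proof}

For $t>0$ put
\[ F(t)=\frac{t}{\EE\min(1+\xi^-,t)}, \]
and put $F(0)=1$. This function is continuous and nondecreasing, equals $1$ on $[0,1]$, and tends to infinity. It satisfies $F(t)\le t$ for $t\ge1$, and $F(t/L)\ge F(t)/L$ for $L\ge1$. We claim that
\begin{equation}\label{e.erickson}
\EE F(\xi^+)=\infty.
\end{equation}
This is clear if $\EE\xi^-<\infty$. Otherwise let $m(t)=\EE\min(\xi^-,t)$. Erickson's theorem \cite{Eri} states that when $\EE\xi^+=\EE\xi^-=\infty$,
\[ S_n/n\to-\infty\ \text{ a.s.}\quad\Longleftrightarrow\quad \EE\big[\xi/m(\xi);\,\xi>0\big]<\infty. \]
By (a) this expectation is infinite. The ratio $t/m(t)$ is bounded on $(0,1]$ and comparable to $F(t)$ on $[1,\infty)$, so \eqref{e.erickson} follows.

Consider the vertices $y$ that are $n$-good for some $n\ge2$. For each of them let $n_y$ be the least such $n$, let $B_y$ be a set satisfying \eqref{e.good} with $n=n_y$, and write $\varphi_y=g_{B_y}(o,\cdot)$. Choose $t_y$ with $F(t_y)=4n_y$, and note that $t_y\ge4n_y$. Fix $L>1$ and define
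\[ E_y=\{\xi(y)\ge Lt_y\},\qquad E_y'=\Big\{\sum_{z\ne y}\varphi_y(z)\xi^-(z)<\varphi_y(y)t_y\Big\}. \]
The events $E_y$ are independent, and $E_y'$ is independent of $E_y$. By \eqref{e.good},
\begin{align*}
1-\PP(E_y')&\le\sum_{z\in B_y}\EE\min\Big(1,\frac{\varphi_y(z)\,\xi^-}{\varphi_y(y)\,t_y}\Big)\\
&\le\sum_{z\in B_y}\Big(1+\frac{\varphi_y(z)}{\varphi_y(y)}\Big)\frac1{F(t_y)}\le\frac{2n_y}{4n_y}=\frac12 .
\end{align*}
If $F(\xi^+/L)\ge5n_y$, then $\xi\ge Lt_y$. So Lemma~\ref{l.good} and \eqref{e.erickson} give
\[ \sum_y\PP(E_y)\ge\EE\,\#\{y:n_y\le F(\xi^+/L)/5\}\ge\frac{\EE F(\xi^+/L)/5-2}{r+1}=\infty. \]
By Lemma~\ref{l.second}, with probability at least $1/8$ some event $E_y\cap E_y'$ occurs. For such a $y$,
\[ g_{B_y}\xi(o)\ge(L-1)\,t_y\,\varphi_y(y)\ge4(L-1)\sum_z\varphi_y(z)\ge\frac{4(L-1)}r . \]
Since $L$ is arbitrary, Lemma~\ref{l.zeroone} shows that $s$ almost surely explodes. This proves Theorem~\ref{t.main}. \qed

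\begin{remark}
When the mean is undefined, ``every'' in (b) cannot be replaced by ``some''. Let $\PP(\xi>t)=t^{-1/2}/20$ and $\PP(\xi<-t)=t^{-1/3}/20$ for $t\ge1$, and let $\xi=0$ with the remaining probability. By Erickson's theorem (a) fails. On the $3$-regular tree, the cluster of $o$ in $\{\xi\ge0\}$ grows as a branching process with mean $1.9$. With positive probability it has at least $1.8^n$ vertices at distance $n$ for all large $n$. Since $1.8>\sqrt{3.1}$, on this event it almost surely contains, for all large $n$, a vertex $y$ at distance $n$ with $\xi(y)>3.1^n$. The path $A$ from $o$ to $y$ has $g_A\xi(o)\ge3.1^n/3^{n+1}$. So $s$ explodes on the tree.
\end{remark}

\section{Explosion on graphs of bounded degree}\label{s.bounded}

In this section all degrees are at most $D$, the masses are i.i.d., and $\mu$ is the law of $\xi$. We write $\exp_k$ for the $k$-fold iterate of the exponential and $H(\cdot\,|\,\cdot)$ for relative entropy.

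\subsection{Weighted sums}

Feige's inequality \cite[Theorem 1]{Fei} states that if $Y_1,\dots,Y_N$ are independent and nonnegative with $\EE Y_i\le1$, then
\[ \PP\Big(\sum_iY_i<\sum_i\EE Y_i+1\Big)\ge\frac1{13}. \]

\begin{lemma}\label{l.tilt}
Let $a_1,\dots,a_N\ge0$ and $\lambda>0$. Let $\nu_1,\dots,\nu_N$ be laws on $\R$ with $\sum_iH(\nu_i|\mu)\le h$. Suppose that when $\xi$ has law $\nu_i$, the variable $a_i\xi$ is at most $\lambda$ and has mean $m_i\ge0$. Then for independent $\xi_i$ with law $\mu$,
\[ \PP\Big(\sum_ia_i\xi_i>\sum_im_i-\lambda\Big)\ge e^{-13(h+1)}. \]
\end{lemma}

\begin{proof}
Let $E$ be the event in question and let $\nu=\bigotimes_i\nu_i$. Feige's inequality for $Y_i=1-a_i\xi_i/\lambda$ gives $\nu(E)\ge1/13$. Relative entropy can only decrease on passing to the partition $\{E,E^c\}$, so $\nu(E)\log(1/\PP(E))\le h+\log2$.
\end{proof}

The next lemma passes from equal weights to arbitrary nonnegative weights.

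\begin{lemma}\label{l.weighted}
For each $c\in(0,1]$ there is $c_1>0$, depending only on $c$, with the following property. Suppose that $b>0$, that $1\le m\le N$ are integers, and that
\[ m\,\PP(\xi>b)\le c/2,\qquad \PP(S_k\ge0)\ge c\quad\text{for all }m\le k\le N. \]
Then for all $a_1,\dots,a_N\ge0$,
\[ \PP\Big(\sum_ia_i\xi_i\ge-b\max_ia_i\Big)\ge c_1 . \]
\end{lemma}

\begin{proof}
We may assume $\max_ia_i>0$. Let $\lambda$ be the least number such that $\lambda\ge b\max_ia_i$ and $\sum_i\PP(a_i\xi>\lambda)\le1$. Set
\[ \pi_i=\PP(a_i\xi>\lambda),\qquad k_i=\min\big(N,\lfloor c/(2\pi_i)\rfloor\big), \]
with $k_i=N$ if $\pi_i=0$. Since $\pi_i\le\PP(\xi>b)$, we have $m\le k_i\le N$. Also $1/k_i\le1/N+4\pi_i/c$. The event
\[ C_i=\{S_{k_i}\ge0\}\cap\{a_i\xi_j\le\lambda\text{ for all }j\le k_i\} \]
has probability at least $c-k_i\pi_i\ge c/2$.

Let $\nu_i$ be the conditional law of $\xi_1$ given $C_i$. Under $\nu_i$, the variable $a_i\xi$ lies in $[-k_i\lambda,\lambda]$, and its mean is nonnegative by exchangeability. The conditional law of $(\xi_1,\dots,\xi_{k_i})$ has relative entropy $\log(1/\PP(C_i))$ with respect to $\mu^{\otimes k_i}$, and all its marginals equal $\nu_i$. Relative entropy with respect to a product measure is superadditive, so $k_iH(\nu_i|\mu)\le\log(2/c)$. Hence
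\[ \sum_iH(\nu_i|\mu)\le h:=(1+4/c)\log(2/c). \]
By Lemma~\ref{l.tilt}, every $I\subset\{1,\dots,N\}$ satisfies
\[ \PP\Big(\sum_{i\in I}a_i\xi_i\ge-\lambda\Big)\ge c_0:=e^{-13(h+1)}. \]
If $\lambda=b\max_ia_i$, we are done. Otherwise $\sum_j\PP(a_j\xi\ge\lambda)\ge1$ by minimality of $\lambda$. Apply Lemma~\ref{l.second} to $E_j=\{a_j\xi_j\ge\lambda\}$ and $E_j'=\{\sum_{i\ne j}a_i\xi_i\ge-\lambda\}$. This gives $\PP(\sum_ia_i\xi_i\ge0)\ge c_0^2/2$, so $c_1=c_0^2/2$ works in both cases.
\end{proof}

\subsection{Random signs}

Let $(\eps(x))_{x\in V}$ be independent and uniform on $\{-1,1\}$.

\begin{lemma}\label{l.gain}
There is $C=C(D)$ such that for each integer $L\ge1$ there is a set $A_L\ni o$ with $|A_L|\le\exp_3(CL)$ and $\EE U^\eps_{A_L}(o)\ge L$.
\end{lemma}

\begin{proof}
Let $R=D(L+1)$ and $q=2^{-D^R}$. Let $A_L$ be the closed ball of radius $R(L/q+1)$ about $o$, which satisfies the size bound. Write $U=U^\eps_{A_L}$ and $M(x)=\EE U(x)\ge0$.

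Suppose that $M(x)\le L$ and that $B=\{y:d(x,y)<R\}$ is contained in $A_L$. Put
\[ Y_0=\bE_xU(X_{\tau_B}),\qquad Y=Y_0+g_B\eps(x). \]
Lemma~\ref{l.finitevolume} and \eqref{e.dynkin} give $U(x)\ge Y^+$. In particular $\EE Y_0=\EE Y\le L$.

Let $E$ be the event that $\eps\equiv-1$ on $B$. Since $|B|\le D^R$, we have $\PP(E)\ge q$. Since $Y_0$ is a nondecreasing function of the signs, $\EE[Y_0\,|\,E]\le L$. The walk needs at least $R$ steps to leave $B$, so on $E$ we have $g_B\eps(x)\le-R/D=-L-1$. Therefore $\EE[Y\,|\,E]\le-1$ and $\EE Y^-\ge q$. It follows that
\[ M(x)\ge\EE Y+\EE Y^-\ge\bE_xM(X_{\tau_B})+q. \]
So some vertex $y$ at distance $R$ from $x$ has $M(y)\le M(x)-q$.

If $M(o)\le L$, then we can take this step $L/q+1$ times starting from $o$. We reach a vertex where $M$ is negative, which is impossible.
\end{proof}

Write $Z_L=U^\eps_{A_L}(o)$ and $w_L=\big(\sum_xg_{A_L}(o,x)^2\big)^{1/2}$.

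\begin{lemma}\label{l.signs}
We have $\max_xg_{A_L}(o,x)\le(3w_L^2)^{1/3}$. Moreover, for each $K>0$,
\[ \liminf_{L\to\infty}\PP(Z_L\ge Kw_L+L/2)>0. \]
\end{lemma}

\begin{proof}
Let $\varphi=g_{A_L}(o,\cdot)$. Suppose $x\sim y$ and $\varphi(x)>\varphi(y)$. The sum of $-\Delta\varphi$ over $\{\varphi>\varphi(y)\}$ is at most $1$, and it equals the sum of the positive differences of $\varphi$ across the edges leaving this set. Hence $\varphi(x)-\varphi(y)\le1$. Let $h=\max\varphi$. There is a vertex at every distance from a maximizer, so
\[ w_L^2\ge\sum_{j\ge0}\big((h-j)^+\big)^2\ge h^3/3. \]

For the second claim, changing $\eps(x)$ changes $Z_L$ by at most $2\varphi(x)$. So $\Var Z_L\le4w_L^2$ by the Efron--Stein inequality. If $(K+4)w_L\le L/2$, then by Lemma~\ref{l.gain} and Chebyshev's inequality,
\[ \PP(Z_L\ge Kw_L+L/2)\ge\PP(Z_L\ge L-4w_L)\ge3/4. \]
If $(K+4)w_L>L/2$, then $Z_L\ge\sum_x\varphi(x)\eps(x)$ gives
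\[ \PP(Z_L\ge Kw_L+L/2)\ge\PP\Big(\sum_x\varphi(x)\eps(x)\ge(2K+4)w_L\Big). \]
By the Berry--Esseen theorem, the right side differs from the standard normal tail at $2K+4$ by $O(h/w_L)=O(w_L^{-1/3})$. In this case $w_L>L/(2K+8)$, so the error tends to $0$.
\end{proof}

\subsection{A criterion for explosion}

It is enough to control $\PP(S_k\ge0)$ on a sequence of long intervals.

\begin{proposition}\label{p.window}
Let $\xi$ be nonconstant and let $c\in(0,1]$. Suppose that for arbitrarily large integers $b$ there is an integer $m\in[1,b]$ such that
\begin{equation}\label{e.window}
m\,\PP(\xi>b)\le c/2,\qquad\PP(S_k\ge0)\ge c\quad\text{for all }m\le k\le\exp_4(b).
\end{equation}
Then $s$ almost surely explodes on every infinite graph of bounded degree.
\end{proposition}

\begin{proof}
Choose $\beta$ so that $(-\beta,\beta)$ contains two points of the support of $\mu$. Let $\xi'$ and $\xi''$ be i.i.d.\ fields with marginal $\mu$, independent of each other and of $\eps$. Let $J(x)$ be the indicator that $\xi'(x)$ and $\xi''(x)$ both lie in $[-\beta,\beta]$, and define the field
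\[ \xi=\xi'+\tfrac12J\cdot\big(\xi''-\xi'+\eps\,|\xi''-\xi'|\big). \]
Where $J=1$, the sign chooses between the larger and the smaller of $\xi'$ and $\xi''$. Since $J$ is symmetric in $\xi'$ and $\xi''$, the field $\xi$ is again i.i.d.\ with marginal $\mu$, and we use it as the excess mass. Write
\[ \xi=\xi'+\delta\eps+\rho,\qquad\delta=\tfrac12\EE\big[J(o)\,|\xi''(o)-\xi'(o)|\big]>0. \]
Given $\eps$, the variables $\rho(x)$ are independent and centered, with variance at most $4\beta^2$.

Take a large $b$ satisfying \eqref{e.window} and put $L=b^4$, so that $|A_L|\le\exp_4(b)$. As a function of $\eps$ alone, choose $B\subset A_L$ with $g_B\eps(o)=Z_L$. We have $g_B\le g_{A_L}$. By Lemma~\ref{l.signs} and the inequality of arithmetic and geometric means,
\[ b\max_xg_B(o,x)\le(3b^3w_L^2)^{1/3}\le b^3+w_L. \]
Apply Lemma~\ref{l.weighted} with $N=\lfloor\exp_4(b)\rfloor$ to the weights $g_B(o,x)$, padded with zeros. Since $\xi'$ is independent of $\eps$,
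\[ \PP\big(g_B\xi'(o)\ge-b^3-w_L\,\big|\,\eps\big)\ge c_1. \]
With $K_1=(8\beta^2/c_1)^{1/2}$, Chebyshev's inequality gives
\[ \PP\big(g_B\rho(o)<-K_1w_L\,\big|\,\eps\big)\le c_1/2. \]
So with conditional probability at least $c_1/2$,
\[ g_B\xi(o)\ge\delta Z_L-(K_1+1)w_L-b^3. \]
Set $K=(K_1+1)/\delta$, which does not depend on $b$. Then
\[ \PP\big(g_B\xi(o)\ge\delta b^4/2-b^3\big)\ge\frac{c_1}2\,\PP(Z_L\ge Kw_L+L/2). \]
By Lemma~\ref{l.signs} the right side stays bounded away from $0$ as $b\to\infty$. Lemma~\ref{l.zeroone} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.criterion}]
Choose $c>0$ and $m$ so that $\PP(S_k\ge0)\ge c$ for all $k\ge m$. Then \eqref{e.window} holds for all large $b$.
\end{proof}

\subsection{The moment condition}

Suppose now that $\xi$ is nonconstant and $\EE\xi=0$. The function
\[ Q(t)=\EE[\xi^+\min(\xi^+,t)] \]
is nondecreasing, and $0<Q(1)\le Q(t)\le t\,\EE\xi^+$ for $t\ge1$.

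\begin{lemma}\label{l.plateau}
For each $C_0\ge1$ there is $c>0$ such that the following holds for all large $t$. If $T\ge t^3$ and $Q(T)\le C_0Q(t)$, then $\PP(S_k\ge0)\ge c$ for all $t^3\le k\le T$.
\end{lemma}

\begin{proof}
Put $K=2C_0+2$, $\lambda=\sqrt{kQ(t)}$ and $\theta=K/\lambda$. For large $t$, the bounds on $Q$ give $Kt\le\lambda\le T$. Hence $\theta t\le1$ and $Q(\lambda)\le C_0\lambda^2/k$. It follows that
\[ \EE[\xi;\xi>\lambda]\le C_0\lambda/k,\qquad\PP(\xi>\lambda)\le C_0/k. \]
Let $f=\one\{\xi\le\lambda\}\,(1+\theta\min(\xi^+,t))$. Then
\[ \EE(f-1)^2\le\PP(\xi>\lambda)+\theta^2Q(t)\le(C_0+K^2)/k, \]
so $1/2\le\EE f\le2$ for large $t$. The law $\nu$ with density $f/\EE f$ relative to $\mu$ is supported on $(-\infty,\lambda]$, and
\[ H(\nu|\mu)\le\frac{\Var f}{(\EE f)^2}\le\frac{4(C_0+K^2)}k. \]
Since $\EE\xi=0$ and $\lambda\ge t$,
\[ \EE[\xi f]=\theta Q(t)-(1+\theta t)\,\EE[\xi;\xi>\lambda]\ge(K-2C_0)\lambda/k=2\lambda/k. \]
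So $\nu$ has mean at least $\lambda/k$. Apply Lemma~\ref{l.tilt} with $N=k$, $a_i=1$ and $\nu_i=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.sharp}(a)]
For all $x\ge0$ and $j\ge0$,
\[ x\min(x,T_j)\le e^{j+1}x^2e^{-\log^*x}. \]
This is clear if $\log^*x\le j+1$. If $\log^*x=i+1>j+1$, it follows from $x>T_i\ge e^{i-j}T_j$. So \eqref{e.moment} with $\gamma=1$ gives $Q(T_j)=O(e^j)$. Since $Q(T_j)\ge Q(1)>0$, there must be infinitely many $j$ with
\[ Q(T_{j+5})\le e^6Q(T_j). \]
For large such $j$, apply Lemma~\ref{l.plateau} with $t=T_j$ and $T=T_{j+5}$, and take $m=b=\lceil T_j^3\rceil$. We have $b\le T_{j+1}$, so $\exp_4(b)\le T_{j+5}$. Also $b\,\PP(\xi>b)\to0$ because $\xi$ is integrable. Thus \eqref{e.window} holds, and Proposition~\ref{p.window} applies.
\end{proof}

\section{A critical sandpile that stabilizes}\label{s.example}

This section proves Theorem~\ref{t.sharp}(b). For $i\ge2$ set
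\[ n_i=2\lceil2T_i^4\rceil,\qquad h_i=T_{i-1}^2. \]
Then $n_{i+1}\ge2n_i$, $h_{i+1}\ge2h_i$ and $\sqrt{n_i}\ge2h_{i+1}$. Since $\log n_i=4T_{i-1}+O(1)$,
\begin{equation}\label{e.summable}
\sum_i\frac{1+\log n_i}{h_i}<\infty.
\end{equation}

\subsection{The masses}

For $i\ge2$ let
\[ \pi_i=\frac1{i^2n_i},\qquad M_i=i\,(i!)^2\sqrt{n_i}, \]
so that $\pi_iM_i^2=(i!)^4$. From $T_i\ge2^i\,i!$ we get $\pi_i\le\pi_iM_i\le4^{-i}$. We may therefore define a law by
\[ \PP(\xi=M_i)=\pi_i\quad(i\ge2),\qquad\PP(\xi=-1)=\sum_{i\ge2}\pi_iM_i, \]
with the remaining probability at $0$. The mass $s=1+\xi$ is nonnegative and nonconstant, with mean $1$. Since $M_i>T_i$, the expectation in \eqref{e.moment} is at most $\sum_i(i!)^4\exp(-i^\gamma)$. This is finite for every $\gamma>1$.

\begin{lemma}\label{l.deficit}
For all $i\ge2$, we have $\PP(S_{n_i}>-h_{i+1})\le10/i^2$.
\end{lemma}

\begin{proof}
The probability that one of the $n_i$ summands is at least $M_i$ is at most $n_i\sum_{j\ge i}\pi_j\le2/i^2$. The truncated variable $\xi\one\{\xi<M_i\}$ has mean at most $-\pi_iM_i$. Its second moment is at most $\sum_{j=1}^{i-1}(j!)^4\le2((i-1)!)^4$. Put
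\[ d_i=n_i\pi_iM_i=(i!)^2\sqrt{n_i}/i\ge2h_{i+1}. \]
By Chebyshev's inequality, the sum of $n_i$ truncated variables exceeds $-d_i/2$ with probability at most $8n_i((i-1)!)^4/d_i^2=8/i^2$.
\end{proof}

\subsection{The graph}

There is $\kappa>0$ such that for every large even $n$, some connected $3$-regular graph on $n$ vertices has all nonzero eigenvalues of $-\Delta$ at least $\kappa$. This follows from the expansion of random cubic graphs \cite{Bol} and Cheeger's inequality. For large $i$ let $H_i$ be such a graph on $n_i$ vertices, with Laplacian $\Delta_i$.

\begin{lemma}\label{l.kernel}
There is a kernel $k_i\ge0$ on $H_i$ such that for all $x,y\in H_i$,
\[ \Delta_ik_i(\cdot,y)=\frac1{n_i}-\delta_y,\qquad\min_zk_i(z,y)=0,\qquad\sum_zk_i(x,z)\le\frac{1+\log n_i}\kappa. \]
\end{lemma}

\begin{proof}
Let $p_t=e^{t\Delta_i}$ and $g(x,y)=\int_0^\infty(p_t(x,y)-1/n_i)\,dt$. Then $\Delta_ig(\cdot,y)=1/n_i-\delta_y$ and $\sum_zg(x,z)=0$. Since $p_t\ge0$ and $|p_t(x,y)-1/n_i|\le e^{-\kappa t}$,
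\[ g(x,y)\ge-\int_0^\infty\min(1/n_i,e^{-\kappa t})\,dt=-\frac{1+\log n_i}{\kappa n_i}. \]
Take $k_i(x,y)=g(x,y)-\min_zg(z,y)$.
\end{proof}

Choose any vertex $b_i\in H_i$, and then choose $a_i\in H_i$ with
\[ k_i(a_i,b_i)=0. \]
We have $a_i\ne b_i$, because $k_i(\cdot,b_i)$ has negative Laplacian at $b_i$ and so is not minimized there. Let $G$ be the disjoint union of the graphs $H_i$ for $i\ge i_0$, with an edge added from $b_i$ to $a_{i+1}$ for each $i$. The index $i_0$ is chosen below. This graph is connected and has maximum degree $4$.

\subsection{Stabilization}

On $H_i$ define $v_i(x)=\sum_{y\in H_i}k_i(x,y)s(y)$. This function is nonnegative, and $\EE v_i(x)\le(1+\log n_i)/\kappa$. By Markov's inequality, \eqref{e.summable} and Lemma~\ref{l.deficit}, we can fix $i_0$ so large that with positive probability, for all $i\ge i_0$,
\begin{equation}\label{e.goodevent}
v_i(a_i)\le h_i,\qquad v_i(b_i)\le h_i,\qquad\sum_{y\in H_i}s(y)\le n_i-h_{i+1}.
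\end{equation}
By Lemma~\ref{l.zeroone}, it suffices to find an element of $\cF_s$ on this event. Set
\[ \ell_i=\frac{h_{i+1}-h_i+v_i(a_i)-v_i(b_i)}{1+k_i(b_i,b_i)}\quad(i\ge i_0),\qquad \ell_{i_0-1}=0. \]
By \eqref{e.goodevent} and $h_{i+1}\ge2h_i$, we have $0\le\ell_i\le h_{i+1}$. Define $f$ on $G$ by
\[ f(x)=h_i-v_i(a_i)+v_i(x)+\ell_i\,k_i(x,b_i),\qquad x\in H_i. \]
Then $f\ge0$ and $f(a_i)=h_i$. The choice of $\ell_i$ gives $f(a_{i+1})-f(b_i)=\ell_i$, so $\ell_i$ is the net mass passing from $H_{i+1}$ to $H_i$. On $H_i$ we therefore have
\begin{align*}
s+\Delta f&=s+\Delta_iv_i+\ell_i\,\Delta_ik_i(\cdot,b_i)+\ell_i\delta_{b_i}-\ell_{i-1}\delta_{a_i}\\
&=\frac1{n_i}\Big(\sum_{y\in H_i}s(y)+\ell_i\Big)-\ell_{i-1}\delta_{a_i}\ \le\ 1.
\end{align*}
Thus $f\in\cF_s$. This proves Theorem~\ref{t.sharp}(b). \qed

\medskip
Theorem~\ref{t.sharp} is sharp within the family of conditions \eqref{e.moment}. Unlike Theorem~\ref{t.main}, it does not decide every individual law.

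\begin{open}
Find a necessary and sufficient condition on the law of $s$ for the i.i.d.\ sandpile to explode on every infinite graph of bounded degree.
\end{open}

\end{document}
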